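\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\newcommand{\diam}{\mathop{\rm diam}\nolimits}
\newcommand{\Pt}{P_{\rm tr}}
\newcommand{\Pd}{P_{\rm d}}
\newcommand{\Po}{P_{\rm o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\hat S}
\newcommand{\cF}{{\cal F}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}
\allowdisplaybreaks[4]

\begin{document}

\title{On the small parameter of the full perturbative expansion in discrete gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regge calculus with the measure obtained by integrating out the connection leads to a hypercubic model of gravity with an edge length $\sim\sqrt\eta$, $\eta\gg1$. Its full perturbative expansion is known to contain no increasing powers of $\eta$. A small parameter has been obtained only for an S matrix defined by discarding part of the contributions.

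We keep all the contributions. Those of order $\eta^0$ are nonzero at every loop order, and we sum them in closed form. The result is a new propagator, with which an $L$-loop diagram is of relative order $\eta^{-L}$. We also give the necessary and sufficient condition on the initial point, in all ten metric components, for the absence of increasing powers.

In the synchronous gauge we go beyond perturbation theory. For large $\eta$ and a fixed ratio of timelike to spacelike steps, we prove that the Lorentzian functional integral has a convergent cluster expansion and an infinite-lattice limit. The new series is its asymptotic expansion, with errors uniform in the volume.

The same proof shows that all connected metric correlators decay exponentially over an $\eta$-independent number of lattice steps. Thus the measure does fix the edge length, but it also screens the gravitational field.
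\end{abstract}

MSC classes: 83C27; 81S40; 81T25

keywords: Regge calculus; functional measure; Feynman diagrams; resummation; cluster expansion

\section{Introduction}

Regge calculus \cite{Regge} replaces the metric field by a countable set of edge lengths. On a periodic simplicial structure it has a weak-field expansion \cite{RocWil} and Feynman rules \cite{HamLiu}. Since the lengths are integration variables, the structure provides an ultraviolet cutoff only if something keeps them away from zero.

Khatsymovsky proposed that the functional measure does this \cite{Kh18}. Integration over an independent connection suppresses large areas exponentially, while a factor $(-g)^{\eta/2}$ suppresses small volumes. For a hypercubic structure one arrives at
\begin{equation}\label{integral}
\int e^{iS[g]}\,(\cdot)\prod_{\rm sites}F(g_{\lambda\mu})\,\d g_{\lambda\mu},
\end{equation}
where $F$ is peaked at an edge length $b\sim l_{\rm Pl}\sqrt\eta$. The derivation requires $\eta\gg1$.

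The diagram technique for (\ref{integral}) was built in Ref.~\cite{Kh23}, in the de Donder-Fock gauge. The metric is expressed through variables in which the measure is Lebesgue, and the action is expanded in them. The main result there is that no increasing powers of $\eta$ appear if one expands near the peak of $F$. It is obtained by splitting the measure into one-dimensional factors and examining a typical correction to the splitting. The diagrams are estimated as $O(\eta^0)$ at every loop order, so the series has no small parameter.

The most recent treatment \cite{Kh26a,Kh26b} uses a softened synchronous gauge. For the full expansion, the conclusion of Ref.~\cite{Kh26b} is again the absence of increasing powers. It is noticed there that the new vertices produce local imaginary terms in the effective action. An S matrix is then defined by a prescription that discards these terms, and it consists of the standard diagrams with the small parameter $\eta^{-1}$. This leaves open what the full series sums to and whether it approximates (\ref{integral}).

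We answer the first question in the setting of Ref.~\cite{Kh23}, and both questions in the synchronous gauge. Let $K$ and $M$ be the normalized second derivatives of the action and of $-\ln F$, and let $C_0=(-iK)^{-1}$. We show that, as $\eta\to\infty$, the $L$-loop contribution to the metric propagator tends to $(-1)^LC_0(MC_0)^L$ for every parametrization that makes the measure Lebesgue. These terms sum to
\begin{equation}\label{Cintro}
C=(M-iK)^{-1}.
\end{equation}
With $C$ as the propagator, the remaining expansion goes in powers of $\eta^{-1}$, and nothing has been discarded.

In the synchronous gauge the statement holds for the integral itself. For all sufficiently large $\eta$ the metric correlators exist on the infinite lattice. The error of the truncated series is bounded by a constant times the next power of $\eta^{-1}$, multiplied by an exponentially decaying function of the distance. No Wick rotation, pole prescription or softening of the gauge is used. The precise statements are (A)--(C) in Section~\ref{sum} and (D) in Section~\ref{beyond}.

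Several of the ideas involved are known. Closed loops proportional to $\delta(0)$ account for the Jacobian of a change of field variables \cite{Diagrammar,KleCher}, and formal Feynman expansions are coordinate independent \cite{JF}. The measure was treated as an imaginary part of the Regge action in Refs.~\cite{Mik,MikVoj}. In the continuum, a complex graviton mass from the measure and the resulting damped Newtonian potential were discussed in Ref.~\cite{FreKun}. Our nonperturbative proof uses the forest formula \cite{BryKen,AbdRiv} and the Koteck\'y-Preiss criterion \cite{KP}. A cluster expansion with a complex covariance was carried out for random band matrices in Ref.~\cite{DPS}, with a different interpolation. The difficulties in our case are that the oscillating part of the bilinear form is neither small nor on-site, and that the measure decays more slowly than a Gaussian. They are handled by a bounded coordinate on the space of metrics and by a convex condition on the covariance that survives interpolation.

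The plan of the paper is the following. Section~\ref{start} specifies the action, the measure, the gauge term and the bilinear forms. In Section~\ref{sum} we remove the dependence on the parametrization (Subsection~\ref{indep}), find the admissible initial points (Subsection~\ref{window}), sum the diagrams of order $\eta^0$ (Subsection~\ref{chain}) and obtain the small parameter (Subsection~\ref{small}). Section~\ref{beyond} contains the nonperturbative construction and its consequences at large distances. One elementary estimate is left to the Appendix.

\section{Functional integral under study}\label{start}

\subsection{The action}

We set $8\pi G=1$. The sites are $x\in\mathbb Z^4$, $\Delta_\lambda$ is the forward difference, and $\alpha,\beta=1,2,3$. The action of Ref.~\cite{Kh23} is
\begin{align}\label{action}
S_{\rm g}=\frac18\sum_{\rm sites}(\Delta_\nu g_{\lambda\mu})(\Delta_\tau g_{\rho\sigma})
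\big(&2g^{\lambda\rho}g^{\mu\tau}g^{\nu\sigma}-g^{\lambda\rho}g^{\mu\sigma}g^{\nu\tau}\nonumber\\
&-2g^{\lambda\tau}g^{\mu\nu}g^{\rho\sigma}+g^{\lambda\mu}g^{\rho\sigma}g^{\nu\tau}\big)\sqrt{-g}.
\end{align}
We separate the scales by writing
\begin{equation}
g_{\lambda\mu}=l^a_\lambda\,\hat g_{ab}\,l^b_\mu,\qquad \hat g_{ab}=\eta_{ab}+w_{ab},\qquad l=b\,{\rm diag}(r,1,1,1),\qquad b^2=\frac N\pi .
\end{equation}
Here $\eta_{ab}={\rm diag}(-1,1,1,1)$, the ratio $r>0$ is fixed, and $N\sim\eta$ is specified below. The action is homogeneous of degree one in the metric, so $S=N\hS(w)$. It has the following property.

\medskip\noindent
(S) {\it $\hS=\sum_x\cL_x$, where $\cL_x$ is the translate of one real analytic, $N$-independent function of the metric at the sites $x+B$, with $B\ni0$ finite. This function and its gradient vanish at $w=0$.}
\medskip

\noindent Any action of the form (\ref{action}) with a mixture of forward and symmetric differences, as considered in Ref.~\cite{Kh26a}, also satisfies (S).

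\subsection{The measure}

The spatial and temporal faces at a site have the areas $b^2m_\alpha$ and $rb^2t_\alpha$, where
\begin{equation}
m_1=(\hat g_{22}\hat g_{33}-\hat g_{23}^2)^{1/2}\ \mbox{ and cyclically},\qquad t_\alpha=(\hat g_{0\alpha}^2-\hat g_{00}\hat g_{\alpha\alpha})^{1/2}.
\end{equation}
Up to a constant, a face of area $A$ contributes to the measure the factor \cite{Kh23}
\begin{equation}\label{face}
\frac{e^{-\pi A\Re\omega}}{A^2}R(A),\qquad R(A)=\left|\frac{A^2}{A^2+4\omega^{-2}}\right|^2\left|1-e^{-\pi\omega A}\right|^{-2}.
\end{equation}
Here $\omega=1+i/\gamma$ for spatial faces, $\omega=1/\gamma-i$ for temporal ones, and $\gamma>0$ is the Barbero-Immirzi parameter. Since $\Re\omega>0$, the function $R$ is bounded for $A>0$. At large $A$ it is a convergent series $1+O(A^{-2})$ in $A^{-2}$, up to exponentially small terms.

We consider two versions of the model. In both, the measure at a site is proportional to
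\begin{equation}\label{measure}
e^{-NV(w)}a_N(w)\,\d w .
\end{equation}
The function $a_N$ is a fixed power of $|\det\hat g|$ times the factors $m_\alpha^{-2}R$ and $t_\alpha^{-2}R$ of the faces included.

{\it The de Donder version} is that of Ref.~\cite{Kh23}. All ten components vary, and the six factors (\ref{face}) multiply $(-g)^{(\eta-8)/2}\d^{10}g_{\lambda\mu}$. With the initial point of that paper, $r=\gamma$ and $N=(\eta-10)/3$, we get
\begin{equation}\label{V10}
V=\sum_\alpha(m_\alpha+t_\alpha-2)-\frac32\ln(-\det\hat g).
\end{equation}

{\it The synchronous version} has $w_{0a}=0$. The integration runs over all positive definite matrices $q=\|\hat g_{\alpha\beta}\|$. The measure is $(\det q)^{\eta/2+{\rm const}}\d^6q$ times the three spatial factors (\ref{face}), as in Refs.~\cite{Kh18,Kh26b}. One may also keep the temporal factors, as in Ref.~\cite{Kh23}. Put $\sigma=0$ in the first case and $\sigma=r/\gamma$ in the second, and let $N=\eta/(2+\sigma)+{\rm const}$. Then
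\begin{equation}\label{V6}
V=\sum_\alpha\big[m_\alpha-1+\sigma(t_\alpha-1)\big]-\Big(1+\frac\sigma2\Big)\ln\det q .
\end{equation}
Both constants are arbitrary, since they affect only the power of $\det q$ in $a_N$. The choice $\sigma=0$, $N=(\eta-9)/2$ gives the length scale of Ref.~\cite{Kh26b}.

\subsection{Gauge term and ghosts}

In the de Donder version, $S$ also contains the term \cite{Kh23}
\begin{equation}
S_{\rm gf}=-\frac{\alpha_{\rm gf}}4\sum_{\rm sites}(\Delta_\nu h^{\lambda\nu})(-g)^{-1/4}\tilde\eta_{\lambda\mu}(\Delta_\rho h^{\mu\rho}),
\end{equation}
where $h^{\lambda\mu}=g^{\lambda\mu}\sqrt{-g}$ and $\tilde\eta={\rm diag}(-\gamma^{3/2},\gamma^{-1/2},\gamma^{-1/2},\gamma^{-1/2})$. It is homogeneous of degree one and obeys (S). The ghost operator is homogeneous too. Its determinant is therefore a constant times an $N$-independent analytic function $\Phi(w)$. In the synchronous version there is no gauge term and we put $\Phi=1$, in agreement with Ref.~\cite{Kh26b}.

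We integrate over the sites of a finite set $\Lambda$, with the metric outside $\Lambda$ frozen at the initial point:
\begin{equation}\label{average}
\langle O\rangle_\Lambda=\frac1{Z_\Lambda}\int O\,e^{iN\hS}\,\Phi\prod_{x\in\Lambda}e^{-NV(w_x)}a_N(w_x)\,\d w_x .
\end{equation}

\subsection{Bilinear forms}\label{forms}

Write $\hS=\frac12wKw+\dots$ and $V=\frac12wMw+\dots$, with the scalar product $w_{ab}w^{ab}$. Let $\Pt$, $\Pd$, $\Po$ project a symmetric matrix onto its trace, diagonal traceless and off-diagonal parts.

For a diagonal metric with $|\hat g_{aa}|=e^{\theta_a}$, the function (\ref{V10}) is $\sum_{a<b}(e^{(\theta_a+\theta_b)/2}-1)-\frac32\sum_a\theta_a$. It has no linear term. By reflection symmetry, the off-diagonal components enter the second order only through their squares. Thus
\begin{equation}\label{V2}
V=\frac14\sum_a\theta_a^2+\frac18\Big(\sum_a\theta_a\Big)^2+\sum_{\alpha<\beta}w_{\alpha\beta}^2-\sum_\alpha w_{0\alpha}^2+O(w^3),
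\end{equation}
that is,
\begin{equation}\label{M10}
M=\tfrac32\Pt+\tfrac12\Pd+\Po .
\end{equation}
The point $w=0$ is a nondegenerate critical point. It is a saddle of the ten-component measure, which grows along $w_{0\alpha}$. For this reason our statements about the de Donder version are perturbative.

The same calculation for (\ref{V6}) gives
\begin{equation}\label{M6}
M=\frac{4+\sigma}4\Pt+\frac{1+\sigma}4\Pd+\frac{1+\sigma}2\Po ,
\end{equation}
which is positive definite on the spatial components.

For explicit formulas in the de Donder version we take $\alpha_{\rm gf}=1$ and the form whose inverse is the propagator used in Ref.~\cite{Kh23}:
\begin{equation}\label{K}
K=\frac{D}{4\pi}(1-2\Pt),\qquad D=\frac4r\sin^2\frac{p_0}2-4r\sum_\alpha\sin^2\frac{p_\alpha}2 .
\end{equation}
The literal bilinear part of $S_{\rm g}+S_{\rm gf}$ differs from this by a finite-difference version of $\partial_cw_{ab}\partial^bw^{ac}-\partial^bw_{ab}\partial_cw^{ac}$. That term is a total derivative in the continuum and is neglected in Ref.~\cite{Kh23}. Subtracting it preserves (S). Statements (A)--(C) below hold with or without it.

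\section{Summation of the diagrams that are not suppressed by the large parameter}\label{sum}

This section concerns the de Donder version on a fixed $\Lambda$. We assume that $K$ and the ghost operator are invertible on $\Lambda$, so that the diagrams are defined. For (\ref{K}) in a box, invertibility fails only for finitely many $\gamma$.

The initial point $\bar w$ is a constant metric in a small fixed neighbourhood of zero, and it may depend on $N$. The action is quadratic in the differences, so it is stationary at $\bar w$. We study the connected correlators of the normalized metric perturbation
\begin{equation}
\phi=\sqrt N\,(w-\bar w).
\end{equation}

\subsection{Independence of the parametrization}\label{indep}

Let $\rho(\phi)$ be the density (\ref{measure}), normalized by $\rho(0)=1$. The technique of Ref.~\cite{Kh23} uses an analytic substitution $\phi=\phi(u)$ at each site, with $\phi(0)=0$ and $\rho\,\d\phi\propto\d u$. One such substitution, valid to all orders, is the inverse of the triangular map
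\begin{equation}\label{triang}
u^1=\int_0^{\phi^1}\rho(y,\phi^2,\dots,\phi^{10})\,\d y,\qquad u^j=\phi^j\quad(j\ge2).
\end{equation}
To count loops, replace $\hS$ by $\hS/\tau$. The $L$-loop diagrams of a connected $n$-point function then carry $\tau^{n-1+L}$. The physical value is $\tau=1$.

The sum of the diagrams of a given order in $\tau$ does not depend on the substitution. Indeed, insert into (\ref{average}) a smooth cutoff that equals one near $\phi=0$ and has no other stationary point in its support. The Feynman series is the stationary phase expansion of the resulting ordinary integral as $\tau\to0$ (Ref.~\cite{Hor}, Theorem 7.7.5). This integral is unchanged by a change of variables, and the coefficients of an asymptotic expansion are unique.

We may therefore compute in the variable $\phi$ itself, treating $\ln\rho$ and $\ln\Phi$ as sources of vertices. With all derivatives taken at $\bar w$,
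\begin{align}
N\hS&=\frac12\phi K\phi+\sum_{k\ge3}\frac{N^{1-k/2}}{k!}\hS^{(k)}\phi^k,\label{Sexp}\\
-\ln\rho&=Q\phi+\frac12\phi M\phi+\sum_{k\ge3}\frac{N^{1-k/2}}{k!}V^{(k)}\phi^k-\ln\frac{a_N(w)}{a_N(\bar w)},\label{rhoexp}
\end{align}
where $Q=\sqrt N\,V'(\bar w)$. A $k$-leg vertex from $\ln a_N$ or $\ln\Phi$ is $O(N^{-k/2})$. Thus all the vertices except $Q$ and $M$ are $O(N^{-1/2})$, uniformly in $\bar w$.

\subsection{Admissible initial points}\label{window}

Each order in $\tau$ contains finitely many diagrams, with the propagator $\tau C_0$, $C_0=(-iK)^{-1}$. If $Q$ is bounded as $N\to\infty$, all these diagrams are bounded.

Conversely, the coefficient of $\tau$ in $\langle\phi\rangle$ is $-C_0Q+O(N^{-1/2})$, where $Q$ is regarded as a constant field on $\Lambda$. Since $C_0^{-1}$ is bounded, this coefficient is bounded only if $Q$ is. Finally, $M$ is nondegenerate, so $|V'(\bar w)|$ lies between two positive multiples of $|\bar w|$. We have proved the following.

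\medskip\noindent
(A) {\it The connected correlators of $\phi$ are bounded as $\eta\to\infty$ at every loop order if and only if all ten components of $\bar w$ are $O(\eta^{-1/2})$.}
\medskip

\noindent This is the window found in Ref.~\cite{Kh23} for the one-dimensional factors. It now applies to the complete measure and to any parametrization. From here on $\bar w=0$, so $Q=0$.

\subsection{Diagrams of order $\eta^0$}\label{chain}

As $N\to\infty$, only the vertex $M$ survives. Each coefficient of the $\tau$-series tends to that of a Gaussian integral with the covariance
\begin{equation}\label{Ctau}
C(\tau)=(M-iK/\tau)^{-1}=\sum_{L\ge0}(-1)^L\tau^{L+1}C_0(MC_0)^L .
\end{equation}
Vertices with an odd number of legs enter a two-point function in pairs, so the corrections to it are $O(N^{-1})$. Hence:

\medskip\noindent
(B) {\it The sum of the $L$-loop diagrams for $\langle\phi\phi\rangle_{\rm c}$ equals $(-1)^LC_0(MC_0)^L+O(\eta^{-1})$. For $n\ne2$, every loop order of the connected $n$-point function tends to zero.}
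\medskip

\noindent Both $C_0$ and $M$ are invertible, so the estimate $O(\eta^0)$ of Ref.~\cite{Kh23} is attained at every loop order.

This can be checked against the vertices of that paper. At $\eta\to\infty$, its formula for the total timelike area reduces, after normalization, to $\phi=u+u^3/6+\dots$. This is the inverse of $u=\int_0^\phi e^{-y^2/2}\d y$. Take one such component, for which $M=1$. The action acquires the vertex $\frac16\sum_zu_z^3(Ku)_z$, and $iKC_0=-1$. There are three one-loop contributions to $\langle\phi_x\phi_y\rangle$. The cubic terms in $\phi_x$ and $\phi_y$ give $\frac12(C_{0,xx}+C_{0,yy})C_{0,xy}$. Contracting $Ku$ with an external field gives the opposite quantity. Contracting $Ku$ within its own vertex gives $-\sum_zC_{0,xz}C_{0,zy}$, as (B) requires. This last term is the lattice form of a $\delta^4(0)$ contribution.

For the form (\ref{K}), the eigenvalues of $MC_0$ on the three sectors are $-6\pi i/D$, $2\pi i/D$ and $4\pi i/D$. At $\tau=1$ the series (\ref{Ctau}) converges only on the modes with $|D|>6\pi$. It diverges for long waves at any $\gamma$. Since $|D|\le\max(4/\gamma,12\gamma)$, it diverges on all modes when $2/(3\pi)\le\gamma\le\pi/2$.

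Its sum, however, is a rational function of $\tau$ with no poles on the real axis. At $\tau=1$ it equals
\begin{equation}\label{C}
C=4\pi i\left[\frac{\Po}{D+4\pi i}+\frac{\Pd}{D+2\pi i}-\frac{\Pt}{D-6\pi i}\right].
\end{equation}

\subsection{The small parameter}\label{small}

The same summation can be performed on every line of every diagram. At a fixed order in $N^{-1/2}$, only finitely many diagrams contain no vertex $M$. All the others arise from these by inserting $M$ into the lines, which replaces $\tau C_0$ by $C(\tau)$. So each order in $N^{-1/2}$ of the loop series sums to a rational function of $\tau$. It is regular at $\tau=1$ whenever $M-iK$ is invertible, as it is for (\ref{K}).

Consider a connected diagram with $n$ external legs and $I$ internal lines $C$. Let it have $V_1$ vertices with $k\ge3$ from $\hS$ or $V$, and $V_2$ vertices from $\ln a_N$ or $\ln\Phi$. The total number of legs is $2I+n$. By (\ref{Sexp}) and (\ref{rhoexp}), the diagram is $O(N^{V_1-I-n/2})$. It has $I-V_1-V_2+1$ closed graviton loops. We count each of the $V_2$ vertices as one more loop, as is usual for ghost and Jacobian terms, so that $L=I-V_1+1$. This gives:

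\medskip\noindent
(C) {\it If $M-iK$ is invertible, the full expansion can be rearranged, with no diagram omitted, into an expansion with the propagator $C=(M-iK)^{-1}$. In it, an $L$-loop diagram for a connected $n$-point function of $\phi$ is $O(\eta^{1-n/2-L})$.}
\medskip

On the infinite lattice, the denominators in (\ref{C}) are at least $2\pi$ in modulus for real quasi-momenta. Every diagram without ghost loops is then the integral of a smooth function over a compact torus, for any $\gamma$. Neither the $i0$ prescription nor the condition $3\gamma^2<1$ of Ref.~\cite{Kh23} is needed for these diagrams. The ghost lines are unchanged.

The exchange between static sources is governed by $-i\langle w_{00}w_{00}\rangle$. The summation replaces it as follows:
\begin{equation}\label{newton}
\frac2{b^2D}\ \longrightarrow\ \frac1{b^2}\left[\frac3{D+2\pi i}-\frac1{D-6\pi i}\right].
\end{equation}
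The right-hand side is analytic on the torus of quasi-momenta, so its Fourier transform decays exponentially. The Newtonian tail is absent at leading order in $\eta^{-1}$.

\section{The synchronous functional integral beyond perturbation theory}\label{beyond}

The summation above is an analytic continuation in $\tau$. We now show that in the synchronous version it gives the true behaviour of the integral.

Fix $\gamma$, $r$, $\sigma$, the power of $\det q$ in $a_N$, and any action obeying (S). Let $\psi_x=\sqrt N\ln q_x$, which coincides with $\phi_x$ in the linear order. Let $G_\Lambda(x_1,\dots,x_n)$ be a connected correlator of any $n$ components of $\psi$ at the indicated sites, which may coincide.

\medskip\noindent
(D) {\it There are $N_0$ and $\mu>0$ with the following properties for all $N\ge N_0$. For every finite $\Lambda$, the integrals defining $Z_\Lambda$ and $G_\Lambda$ converge absolutely, and $Z_\Lambda\ne0$. For all $n\ge1$ and $J\ge0$,
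\begin{equation}\label{main}
\Big|G_\Lambda-\sum_{0\le L<J}N^{1-n/2-L}G_{\Lambda,L}\Big|\le c_{n,J}\,N^{1-n/2-J}\,e^{-\mu\diam\{x_1,\dots,x_n\}} .
\end{equation}
The constant $c_{n,J}$ is independent of $N$, $\Lambda$ and the sites. Each $G_{\Lambda,L}$ is an $N$-independent finite sum of diagrams with the propagator $C=(M-iK)^{-1}$. In particular, $G_{\Lambda,0}=0$ for $n=1$ and $G_{\Lambda,0}=C$ for $n=2$. The functions $G_\Lambda$ and $G_{\Lambda,L}$ have limits as $\Lambda\uparrow\mathbb Z^4$, and the limits satisfy (\ref{main}).}
\medskip

\noindent The proof occupies Subsections \ref{site}--\ref{corr}. The letter $c$ denotes positive constants independent of $N$ and $\Lambda$, which may change from line to line.

\subsection{Global bounds on the measure}\label{site}

With $v(m)=m-1-\ln m\ge0$, equation (\ref{V6}) becomes
\begin{equation}\label{Vpos}
V=\sum_\alpha v(m_\alpha)+\ln\frac{m_1m_2m_3}{\det q}+\sigma\left[\sum_\alpha v(t_\alpha)+\frac12\ln\frac{q_{11}q_{22}q_{33}}{\det q}\right].
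\end{equation}
The numbers $m_\alpha^2$ are the diagonal entries of the positive matrix $\tilde q=q^{-1}\det q$, whose determinant is $(\det q)^2$. Hadamard's inequality for $\tilde q$ and for $q$ shows that both logarithms are nonnegative. If $V=0$, then $\tilde q$ is diagonal with unit entries, so $q=1$.

Since $v(m)\ge|\ln m|-1$, we have $|\ln m_\alpha|\le V+1$ and $|\ln\det q|\le V+3$. The eigenvalues of $\tilde q$ are bounded above by $\sum_\alpha m_\alpha^2$, and their product is $(\det q)^2$. This bounds them on both sides, and gives $\|\ln q\|\le c(V+1)$. So the sublevel sets of $V$ are compact, and $V$ is bounded away from zero outside any neighbourhood of $q=1$. Together with $M>0$, this implies
\begin{equation}\label{logq}
\|\ln q\|\le c\,(\sqrt V+V).
\end{equation}

To obtain a Gaussian bound, we pass to the bounded coordinate
\begin{equation}
\hat w=2\,\frac{q-1}{q+1}=w+O(w^2),\qquad\|\hat w\|<2,\qquad\d^6q=\Big(\det\frac{q+1}2\Big)^4\d^6\hat w ,
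\end{equation}
and put $\chi=\sqrt N\,M^{1/2}\hat w\in\mathbb R^6$. Near $\hat w=0$ the function $V$ is bounded below by a positive quadratic form. Elsewhere it is bounded below by a positive constant, while $\hat w$ is bounded. Hence there is $\kappa\in(0,1/8]$ such that, on the whole domain,
\begin{equation}
NV\ge8\kappa|\chi|^2 .
\end{equation}

Let $\rho_N(\chi)$ be $e^{-NV}a_N$ times the above Jacobian, extended by zero outside the domain. By (\ref{logq}) and the boundedness of $R$, the factor multiplying $e^{-NV}$ is at most $ce^{cV}$. For large $N$, therefore, $\rho_N\le ce^{-3NV/4}$. Also $|\psi|\le c(\sqrt{NV}+NV)$, so $(1+|\psi|)^n\le c_ne^{NV/4}$. We obtain
\begin{equation}\label{rhobound}
(1+|\psi|)^n\rho_N\le c_n\,e^{-4\kappa|\chi|^2}
\end{equation}
for all $N$ above a threshold independent of $n$. Since the action is real, this proves the absolute convergence in (D).

By (S), the function $N\cL_x$ is a quadratic form in $\chi$ plus a real remainder $U_x$. Thus
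\begin{equation}
N\hS=\frac12\chi K'\chi+\sum_xU_x,\qquad K'=M^{-1/2}KM^{-1/2}.
\end{equation}
The matrix $K'$ is the restriction to $\Lambda$ of a bounded real symmetric operator of finite range. The remainder $U_x$ depends on $\chi$ in $B_x=(x+B)\cap\Lambda$, and only nonempty $B_x$ occur. We set $U_x=0$ when one of its arguments is outside the domain. The product of the $\rho_N$ vanishes there in any case.

Put $\eps=N^{-1/2}$. The Appendix shows that for every $J\ge1$
\begin{align}
e^{|\chi|^2/2}\rho_N&=1+\sum_{0<j<J}\eps^jp_j+\eps^Jf^{[J]},&|f^{[J]}|&\le c_J\,e^{(1/2-3\kappa)|\chi|^2},\label{texp1}\\
e^{iU_x}&=1+\sum_{0<j<J}\eps^jp'_{x,j}+\eps^Jh_x^{[J]},&|h_x^{[J]}|&\le c_J\,e^{\kappa|\chi_{B_x}|^2/|B|},\label{texp2}
\end{align}
where $p_j$ and $p'_{x,j}$ are $N$-independent polynomials in $\chi$. An expansion like (\ref{texp1}) also holds for $\rho_N$ times a monomial in $\psi$. Its leading term is the same monomial in $M^{-1/2}\chi$.

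\subsection{Interpolation of the complex covariance}\label{interp}

The Gaussian part of the integrand has the covariance $\Gamma=(1-iK')^{-1}$, and $C=M^{-1/2}\Gamma M^{-1/2}$. The matrix $2\Gamma-1=(1+iK')(1-iK')^{-1}$ is unitary, and the Hermitian part of $\Gamma$ is $(1+K'^2)^{-1}$. Hence
\begin{equation}\label{convex}
\|2\Gamma-1\|\le1,\qquad\Re\Gamma\ge\theta ,
\end{equation}
with $\theta>0$ independent of $\Lambda$.

The $6\times6$ blocks of $\Gamma$ decay exponentially, by the argument of Combes and Thomas \cite{CT}. Fix $y$ and conjugate $K'$ by the multiplication operator $e^{2\mu|x-y|}$. For small $\mu$ this changes $K'$ by an operator of norm at most $1/2$, because $K'$ has finite range. Since $\|\Gamma\|\le1$, the conjugated inverse has norm at most 2. So
\begin{equation}\label{decay}
\|\Gamma_{xy}\|\le2e^{-2\mu|x-y|}.
\end{equation}

For a partition of $X\subset\Lambda$, define a matrix $s$ by $s_{xy}=1$ if $x$ and $y$ are in the same block and $s_{xy}=0$ otherwise. For any $s$ in the convex hull of these partition matrices, put
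\begin{equation}
\Gamma(s)_{xy}=s_{xy}\Gamma_{xy},\qquad x,y\in X .
\end{equation}
Both inequalities (\ref{convex}) are preserved by restriction to a subset of sites, by direct sums and by convex combinations. They therefore hold for $\Gamma(s)$.

The second inequality shows that $A=\Gamma(s)^{-1}$ exists and $\|A\|\le1/\theta$. The first, applied to a vector $Az$, reads $\|2z-Az\|^2\le\|Az\|^2$, that is,
\begin{equation}\label{ReA}
\Re A\ge1 .
\end{equation}
Thus the interpolation loses none of the damping supplied by the measure. This is essential, because $e^{|\chi|^2/2}\rho_N$ may grow almost as fast as $e^{|\chi|^2/2}$.

The normalized Gaussian density on $X$ is
\begin{equation}\label{gauss}
\nu_{\Gamma(s)}(\chi)=\int\frac{\d k}{(2\pi)^{6|X|}}\,e^{ik\chi-k\Gamma(s)k/2}=\frac{e^{-\chi A\chi/2}}{\sqrt{\det2\pi\Gamma(s)}} .
\end{equation}
Three properties follow from the Fourier form. Integrating out some sites restricts the covariance to the remaining ones. A block diagonal covariance gives a product density. Finally, $\partial\nu/\partial s_{xy}=(\partial_x\Gamma_{xy}\partial_y)\nu$ for $x\neq y$, where $\partial_x=\partial/\partial\chi_x$.

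Shift $\chi$ by a complex vector $\chi'$ whose components have modulus at most one, so that $|\chi'|^2\le6|X|$. By (\ref{ReA}),
\begin{align}
|\nu_{\Gamma(s)}(\chi+\chi')|&\le(2\pi\theta)^{-3|X|}\exp\Big(-\frac{|\chi|^2}2+\frac{|\chi||\chi'|}\theta+\frac{|\chi'|^2}{2\theta}\Big)\nonumber\\
&\le c^{|X|}e^{-(1/2-\kappa)|\chi|^2}.
\end{align}
Cauchy's estimate now bounds any partial derivative containing $n_x$ differentiations at the site $x$:
\begin{equation}\label{cauchy}
|\partial\cdots\partial\,\nu_{\Gamma(s)}(\chi)|\le c^{|X|}\Big(\prod_{x\in X}n_x!\Big)e^{-(1/2-\kappa)|\chi|^2}.
\end{equation}

\subsection{Convergent cluster expansion}\label{cluster}

Consider the more general integral
\begin{equation}\label{Xi}
\Xi=\int\nu_\Gamma(\chi)\prod_{x\in\Lambda}(1+f_x)\prod_y(1+h_y)\,\d\chi .
\end{equation}
Here $f_x$ and $h_y$ are measurable functions of $\chi$ on their supports $\{x\}$ and $B_y$, and for some $\delta\le1$
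\begin{equation}\label{smallness}
|f_x|\le\delta\,e^{(1/2-3\kappa)|\chi_x|^2},\qquad|h_y|\le\delta\,e^{\kappa|\chi_{B_y}|^2/|B|}.
\end{equation}
By (\ref{texp1}) and (\ref{texp2}) with $J=1$, $Z_\Lambda$ is a nonzero multiple of such an integral, with $\delta=c\eps$.

Expand the two products, and let $F_X$ be the sum of the terms whose supports have the union $X$. Each site belongs to at most $|B|$ of the sets $B_y$. So there are at most $2^{(1+|B|)|X|}$ such terms, and each has at least $|X|/|B|$ factors. Hence
\begin{equation}\label{FX}
|F_X|\le\big(c\,\delta^{1/|B|}\big)^{|X|}e^{(1/2-2\kappa)|\chi_X|^2}.
\end{equation}
Integrating out the sites outside $X$, we get $\Xi=\sum_XH_X(1)$. Here $H_X(s)=\int\nu_{\Gamma(s)}F_X\,\d\chi_X$, and the argument $1$ means that all $s_{xy}=1$.

The forest formula \cite{BryKen,AbdRiv} states that, for a smooth function $H$ of variables $s_{xy}\in[0,1]$ labelled by the pairs in $X$,
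\begin{equation}
H(1)=\sum_\cF\int_{[0,1]^\cF}\d u\,\Big(\prod_{\ell\in\cF}\frac\partial{\partial s_\ell}\Big)H\big(s^\cF(u)\big).
\end{equation}
The sum runs over the forests on $X$. The entry $s^\cF_{xy}(u)$ is the least $u_\ell$ on the path from $x$ to $y$ in $\cF$, and it is zero if there is no such path.

The matrix $s^\cF(u)$ is the average, over $u'\in[0,1]$, of the partition matrices defined by the lines with $u_\ell>u'$. It therefore lies in the convex hull considered above. By (\ref{ReA}) and (\ref{FX}), $H_X$ is smooth in a neighbourhood of this hull. The formula applies after multiplying $H_X$ by a cutoff equal to one near the hull.

Call two sites neighbours if their difference belongs to $B-B$. Call two sets compatible if no site of one is a neighbour of a site of the other. In particular, compatible sets are disjoint. For given $X$ and $\cF$, split $X$ into the components of the graph formed by $\cF$ and the neighbouring pairs. These components are mutually compatible. Each support $B_y\subset X$ lies in a single component, so $F_X$ factorizes over them. The Gaussian density and the integral over $u$ factorize as well. Therefore
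\begin{gather}
\Xi=\sum_{\{X_i\}\ {\rm compatible}}\ \prod_iz(X_i),\label{gas}\\
z(X)={\sum_\cF}'\int\d u\int\d\chi_X\,F_X\prod_{xy\in\cF}(\partial_x\Gamma_{xy}\partial_y)\,\nu_{\Gamma(s^\cF(u))}.
\end{gather}
The prime restricts the sum to forests that connect $X$ together with the neighbouring pairs. All derivatives act on the Gaussian density, so $F_X$ need not be smooth.

The product of (\ref{cauchy}) and (\ref{FX}) contains $e^{-\kappa|\chi_X|^2}$, whose integral is $c^{|X|}$. Complete each forest to a spanning tree $T$ by adding neighbouring pairs. Let $W_{xy}$ be the sum of the moduli of the entries of $\Gamma_{xy}$, plus one if $x$ and $y$ are neighbours. Then
\begin{equation}
|z(X)|\le\big(c\,\delta^{1/|B|}\big)^{|X|}\sum_T\ \prod_{x\in X}n_x(T)!\prod_{xy\in T}W_{xy},
\end{equation}
where $n_x(T)$ is the degree of $x$ in $T$.

By (\ref{decay}), $W=\sup_x\sum_yW_{xy}e^{\mu|x-y|}$ is bounded uniformly in $\Lambda$. The total length of $T$ is at least $\diam X$. On $k\ge2$ labelled vertices there are $(k-2)!/\prod_i(n_i-1)!$ trees with given degrees $n_i$. There are at most $4^k$ degree sequences, and $\prod_in_i\le2^{k-2}$. So $\sum_T\prod_in_i!\le(k-2)!\,8^k$. Summing over the positions of the vertices, starting from the leaves, gives
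\begin{equation}
\sum_{X\ni x,\ |X|=k}|z(X)|\,e^{\mu\diam X}\le\big(c\,\delta^{1/|B|}\big)^k\,\frac{(k-2)!\,8^k\,W^{k-1}}{(k-1)!}.
\end{equation}
For $k=1$ the bound is simply $c\,\delta^{1/|B|}$. Put $d(X)=\mu(\diam X+\diam B)$. It follows that there is $\delta_0>0$, independent of $\Lambda$, such that for $\delta\le\delta_0$
\begin{equation}\label{KPcond}
\sum_{X\ni x}|z(X)|\,e^{|X|+d(X)}\le\frac1{|B-B|}.
\end{equation}

We use the theorem of Koteck\'y and Preiss \cite{KP} in the following form. Suppose that for every $X'$ the sum of $|z(X)|e^{|X|+d(X)}$ over the sets $X$ incompatible with $X'$ is at most $|X'|$. Then the sum (\ref{gas}) is nonzero, and $\ln\Xi=\sum_\cC\Psi(\cC)$. Here $\cC$ runs over clusters, that is, families of sets whose incompatibility graph is connected. The term $\Psi(\cC)$ is an analytic function of the $z(X)$ with $X\in\cC$. Moreover, the sum of $|\Psi(\cC)|\exp\sum_{X\in\cC}d(X)$ over the clusters incompatible with $X'$ is at most $|X'|$.

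The hypothesis follows from (\ref{KPcond}). Denote the union of the members of $\cC$ by $\bar\cC$. Then $\sum_{X\in\cC}d(X)\ge\mu\diam\bar\cC$, and taking $X'=\{x\}$ gives
\begin{equation}\label{KPres}
\Xi\ne0,\qquad\sum_{\cC:\ x\in\bar\cC}|\Psi(\cC)|\,e^{\mu\diam\bar\cC}\le1 .
\end{equation}

\subsection{Correlators and the error of the truncated series}\label{corr}

Insert $\prod_{i=1}^n(1+\xi_i\psi^{(i)}_{x_i})$ into the integral, where $\psi^{(i)}$ are the chosen components, and absorb these factors into the $f_x$. Then $G_\Lambda=\partial_{\xi_1}\cdots\partial_{\xi_n}\ln\Xi$ at $\xi=0$.

Fix $J\ge1$. In (\ref{texp1}), (\ref{texp2}) and their analogues with insertions, replace the explicit powers of $\eps$ by powers of a complex variable $\zeta$, keeping the remainders fixed. The functions $f_x$ and $h_y$ become polynomials in $\zeta$ and $\xi$. They satisfy (\ref{smallness}) with $\delta=\delta_0$ for $|\zeta|\le\zeta_J$ and $|\xi_i|\le\xi_{n,J}$, where these radii are independent of $N$ and $\Lambda$. The radius $\zeta_J$ can be taken independent of $n$, because every term with an insertion carries a factor $\xi_i$.

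Choose $N_0$ above the thresholds already used, and such that $N_0^{-1/2}\le\zeta_1/2$. Then $Z_\Lambda\ne0$ for $N\ge N_0$.

Only clusters with $\bar\cC\supset\{x_1,\dots,x_n\}$ contribute to the mixed derivative in $\xi$. By (\ref{KPres}) and Cauchy's estimate in $\xi$, this derivative is an analytic function $G_\Lambda(\zeta)$ in the disc $|\zeta|<\zeta_J$, and
\begin{equation}\label{Gzeta}
|G_\Lambda(\zeta)|\le c_{n,J}\,e^{-\mu\diam\{x_1,\dots,x_n\}} .
\end{equation}
At $\zeta=\eps$ it is the true correlator. Its Taylor coefficients of order below $J$ do not involve the remainders. They are therefore given by Wick's theorem, with polynomial vertices and the covariance $\Gamma$.

For $\eps\le\zeta_J/2$, Cauchy's estimate in $\zeta$ bounds the Taylor remainder by $c_{n,J}\,\eps^Je^{-\mu\diam\{x_i\}}$. For the remaining values $\zeta_J/2<\eps\le N_0^{-1/2}$ the same bound holds with a larger constant. This follows from (\ref{Gzeta}) with $J=1$ and the Cauchy bounds on the coefficients.

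It remains to see which powers of $\eps$ occur. The counting of Subsection~\ref{small} applies, with the Jacobian included in $a_N$. A term of degree $k$ in $\psi(\chi)$ carries $N^{(1-k)/2}$, like a vertex with $k$ internal legs and one external leg. The factors $R$ add only integer powers of $N^{-2}$. Hence only the powers $N^{1-n/2-L}$ with integer $L\ge0$ appear. Taking the Taylor order large enough and relabelling it, we obtain (\ref{main}).

Finally, let $\Lambda\uparrow\mathbb Z^4$. The uniformly bounded operators $K'$ converge strongly, so the entries of $\Gamma$ converge. By dominated convergence each $z(X)$ converges, and hence so does each $\Psi(\cC)$. There are finitely many clusters through $x_1$ with diameter at most $\ell$, and by (\ref{KPres}) the rest contribute at most $e^{-\mu\ell}$. So $G_\Lambda(\zeta)$ converges. Being uniformly bounded and analytic, it converges together with its Taylor coefficients. This completes the proof of (D).

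\subsection{Length scale and large distances}\label{conseq}

For $n=1$ and $n=2$, (D) gives
\begin{equation}
\langle\ln q_x\rangle=O(\eta^{-1}),\qquad\langle\ln q_x\,\ln q_y\rangle_{\rm c}=\frac{C_{xy}}N+O\big(\eta^{-2}e^{-\mu|x-y|}\big).
\end{equation}
The length scale $b=\sqrt{N/\pi}$ was selected in Refs.~\cite{Kh18,Kh23,Kh26b} as a favourable point of expansion. It is now shown to be a property of the integral on the infinite lattice.

For the action (\ref{action}), consider a wave along the third axis. The components $w_{12}$ and $w_{11}-w_{22}$ decouple from the others, and $K=D/4\pi$ on them. By (\ref{M6}), their propagators are
\begin{equation}\label{TT}
C_\times=\frac{4\pi i}{D+2\pi i(1+\sigma)},\qquad C_+=\frac{4\pi i}{D+\pi i(1+\sigma)} .
\end{equation}
For $r=\gamma$ and $\sigma=1$ these agree with the first two terms of (\ref{C}), which were obtained in the other gauge. Both polarizations have an imaginary squared mass of order $b^{-2}$.

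More generally, $\|C\|\le\|M^{-1}\|$ for every action obeying (S). The poles of the bare synchronous propagator at $p_0=0$, which motivated the soft gauge of Ref.~\cite{Kh26a}, are thus absent from $C$. So are the doubled poles on the real axis.

A source term $\sum_yT_y\psi_y$ in the action changes $\langle\psi_x\rangle$, to first order, by $i\sum_yG(x,y)T_y$. By (\ref{main}), this response decays over a number of lattice steps that does not grow with $\eta$. Its spatial range is $O(l_{\rm Pl}\sqrt\eta)$.

This conclusion holds for every action with the property (S). It cannot be avoided by another choice of finite differences, by real mass terms obeying (S), or by a fixed power of the volume in the measure. Averaging over the orientations of the lattice also preserves an exponential bound.

\section{Conclusion}

The full expansion of (\ref{integral}) has the small parameter $\eta^{-1}$ once its terms of order $\eta^0$ are summed. These terms are the powers of the second derivative of the measure, and summing them gives the propagator (\ref{Cintro}). This strengthens the absence of increasing powers obtained in Refs.~\cite{Kh23,Kh26b}. In the synchronous version the resulting series is asymptotic to a functional integral that exists on the infinite lattice, with the error bound (\ref{main}).

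Individual standard diagrams still approximate their convergent continuum counterparts, as found in Ref.~\cite{Kh23}. At large distances, however, they do not give the leading part of the full correlators. The second derivative $M$ that holds the edge lengths near $b$ also gives the graviton an imaginary squared mass. The prescription of Ref.~\cite{Kh26b} removes the terms responsible for this and may be adopted as a definition of an S matrix. Our result shows that the long-range amplitudes so defined are not the large-distance limit of the metric correlators of the synchronous integral (\ref{average}).

These results have limits. We have taken the finite-difference action and the factorized measure as given, although they only approximate the simplicial theory. The threshold $N_0$ depends on $r$ and has not been estimated numerically. The statements on the de Donder version hold order by order, and we make no claim about its ghost loops in infinite volume. Matter loops and the sum over simplicial structures are not included. Whether such a sum can restore a massless graviton while keeping the length scale fixed remains open.

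\appendix

\section{Remainders in (\ref{texp1}) and (\ref{texp2})}

Consider first the region $\eps|\chi|^3\le1$. There $\eps|\chi|\le\eps^{2/3}$, so for large $N$ the matrix $q$ lies in a small fixed neighbourhood of unity.

Each of the functions $NV-|\chi|^2/2$ and $U_x$ has the form $\eps^{-2}Y(\eps\chi)$, with $Y$ analytic and $Y=O(|\cdot|^3)$. Such a function is bounded in this region. Its $j$th derivative in $\eps$ is $O(|\chi|^{j+2})$, uniformly on the interval from $0$ to $\eps$. The Jacobian and $a_N$ are smooth functions of $\eps$ and $\eps\chi$, up to terms exponentially small in $N$. Also, $\psi$ is $\eps^{-1}$ times an analytic function of $\eps\chi$ that vanishes at the origin.

Taylor's formula in $\eps$ therefore gives (\ref{texp1}) and (\ref{texp2}) in this region, with or without insertions of $\psi$. The coefficients are polynomials in $\chi$, and the remainders are bounded by polynomials in $|\chi|$. Since $\kappa>0$ and $1/2-3\kappa>0$, these bounds imply the stated ones.

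In the complementary region we have $1<(\eps|\chi|^3)^J$, and we estimate each term separately. By (\ref{rhobound}), the left-hand side of (\ref{texp1}), with any insertion, is at most $c\,e^{(1/2-4\kappa)|\chi|^2}$. The left-hand side of (\ref{texp2}) has modulus one. The subtracted terms are bounded by polynomials. Multiplying each of these bounds by $(\eps|\chi|^3)^J$, and absorbing the polynomial factors into the exponentials, gives the required estimates.

Only finitely many functions $U_x$ occur up to translation, even at the boundary of $\Lambda$. The constants are therefore independent of $x$ and $\Lambda$.

\end{document}
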